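\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{A Short Proof of the Law of Large Numbers for Mixing Sequences under Sublinear Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Liu, Peng and Qu proved a law of large numbers with rate $n^{-1/4+\delta}$ for stationary $\alpha$-mixing random vectors under a sublinear expectation, using Stein's method and a nonlinear partial differential equation. We give a short self-contained proof, based on convexity and one elementary inequality for the function $\sqrt{R^2+|x|^2}$. Under the same hypotheses it yields the better rate $(\ln n/n)^{1/3}$, with a constant that does not involve the dimension. Their law along subsequences and their strong law follow in a few lines. We also give a direct proof of their pointwise ergodic theorem.

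\medskip\noindent
{\bf MSC2020 subject classifications:} Primary 60F05, 60G65; secondary 60F15, 37A30
\end{abstract}

\tableofcontents

\section{Introduction}

Since Bernoulli, the law of large numbers (LLN) has been the reason for reading an expectation as a long-run average. Its classical forms presuppose a single probability. When the probability is itself uncertain, as often happens in finance and statistics, one can work with Peng's sublinear expectations \cite{PengBook}. The averages then need not settle at a point, and the LLN identifies a convex set of possible limits.

We first fix the setting. Let $\cH$ be a linear space of real functions on a set $\Omega$ that contains the constants. We assume $\phi(Y)\in\cH$ for all $d\ge1$, $Y\in\cH^d$ and $\phi\in C_{lip}(\R^d)$, the space of Lipschitz functions. Norms are Euclidean, and $l_\phi$ is the Lipschitz constant of $\phi$. A \emph{sublinear expectation} is a monotone, subadditive, positively homogeneous map $\hE:\cH\to\R$ that fixes constants. Let $\Theta$ be the set of linear functionals $\E$ on $\cH$ with $\E\le\hE$. Each of them is automatically monotone and fixes constants, and the Hahn--Banach theorem gives
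\begin{equation}\label{eq:rep}
\hE[Z]=\max_{\E\in\Theta}\E[Z],\qquad Z\in\cH .
\end{equation}
The \emph{distribution} of $Y\in\cH^d$ is the functional $\phi\mapsto\hE[\phi(Y)]$ on $C_{lip}(\R^d)$. A sequence is \emph{stationary} if its finite-dimensional distributions are shift invariant.

For independent and identically distributed (i.i.d.) variables, the LLN is due to Peng \cite{PengLLN}. Quantitative versions were obtained by Fang, Peng, Shao and Song \cite{FPSS} and by Song \cite{Song}, who reached the rate $n^{-1/2}$ in dimension one by Stein's method. Hu, Li and Li \cite{HLL} then gave a short martingale proof of that rate. Gu and Zhang \cite{GZ} proved a strong law for $m$-dependent sequences. In order to cover equations driven by $G$-Brownian motion, Huang, Liu, Peng and Qu \cite{HLPQ} introduced the following condition.

\begin{definition}\label{def:mix}
For a non-empty finite set $\Lambda$ of indices, put $\bar X_\Lambda=|\Lambda|^{-1}\sum_{i\in\Lambda}X_i$. A sequence $\{X_i\}_{i\ge1}\subset\cH^d$ is \emph{$\alpha$-mixing} if there are $c_X,\alpha>0$ such that
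\begin{equation}\label{eq:mix}
\Big|\hE[\phi(\bar X_{\Lambda^1},\bar X_{\Lambda^2})]-\hE\big[\hE[\phi(x,\bar X_{\Lambda^2})]|_{x=\bar X_{\Lambda^1}}\big]\Big|
\le c_X\,l_\phi\, e^{-\alpha(\min\Lambda^2-\max\Lambda^1)}
\end{equation}
whenever $\phi\in C_{lip}(\R^{2d})$ and $\max\Lambda^1\le\min\Lambda^2$.
\end{definition}

Write $S_0=0$, $S_n=X_1+\dots+X_n$, and
\[
\Gamma_n:=\{\E[S_n]/n:\E\in\Theta\},\qquad \Gamma_*:=\bigcap_{n\ge1}\Gamma_n .
\]
Our main purpose is to prove the following theorem.

\begin{theorem}\label{thm:LLN}
Let $\{X_i\}_{i\ge1}\subset\cH^d$ be stationary and $\alpha$-mixing, with $\hE[|X_1|^2]\le\sigma^2$ for some $0<\sigma<\infty$. Then $\Gamma_*$ is non-empty, compact and convex, and for all $\phi\in C_{lip}(\R^d)$ and $n\ge1$,
\begin{equation}\label{eq:LLN}
\Big|\hE\Big[\phi\Big(\frac{S_n}{n}\Big)\Big]-\max_{y\in\Gamma_*}\phi(y)\Big|\le C\,l_\phi\Big(\frac{\ln(n+1)}{n}\Big)^{1/3},
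\end{equation}
where $C$ depends only on $\alpha$, $c_X$ and $\sigma$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.4]{HLPQ}, where the hypotheses are the same and the bound is $C_\delta l_\phi n^{-1/4+\delta}$ for each $\delta>0$. We do not claim that the exponent $1/3$ is optimal.
\end{remark}

The proof in \cite{HLPQ} combines blocking with the methods of Song \cite{Song} and Krylov \cite{Krylov}. It mollifies the viscosity solution of a Hamilton--Jacobi equation, mollifies a discrete scheme for the same equation, and compares that scheme with an auxiliary i.i.d.\ sequence. The set $\Gamma_*$ is then recovered by comparing the resulting estimates at different block lengths. The shorter argument of \cite{HLL} is not directly available here: it conditions on the whole past, while \eqref{eq:mix} only controls functions of two averages.

Our proof uses no differential equation, mollification, auxiliary sequence or earlier LLN, and no measure theory. It has three steps.
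\begin{enumerate}[(1)]
\item Deleting about $\ln n$ terms makes two adjacent sums nearly independent (Lemma \ref{lem:split}).
\item For linear test functions, step (1) says that $\hE[\langle p,S_n\rangle]$ is nearly additive in $n$. This places $\Gamma_m$ within $O(\ln m/m)$ of $\Gamma_*$ (Lemma \ref{lem:Gamma}).
\item Adding a block raises the expectation of the potential $\sqrt{R^2+|x|^2}$ only slightly, once the mean of the block is subtracted. This one inequality gives both halves of \eqref{eq:LLN} (Proposition \ref{prop:main}).
\end{enumerate}
Several of the ideas are classical. Blocks separated by gaps go back to Bernstein \cite{Bernstein}, and are used in \cite{GZ,HLPQ}. The doubling in step (2) is the usual way to handle nearly additive sequences; see \cite{Hammersley}. Step (3) adapts the distance argument in Blackwell's approachability theorem \cite{Blackwell}, with the squared distance replaced by a Lipschitz function so that \eqref{eq:mix} applies. Its closest relatives under sublinear expectations are the telescoping argument of \cite[Section 5.1]{FPSS} and, for the lower bound, the product measure of \cite{HLL}.

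Step (3) also gives the LLN along polynomial times, which is \cite[Theorem 1.7]{HLPQ}.

\begin{theorem}\label{thm:poly}
Let $\{X_i\}_{i\ge1}\subset\cH^d$ be identically distributed and $\alpha$-mixing, with $\hE[|X_1|^2]<\infty$. Let $t_i=\lfloor Q(i)\rfloor\vee1$, where $Q$ is a real polynomial of degree at least two with positive leading coefficient. Then there is $C>0$ such that, for all $\phi\in C_{lip}(\R^d)$ and $n\ge1$,
\[
\Big|\hE\Big[\phi\Big(\frac1n\sum_{i=1}^nX_{t_i}\Big)\Big]-\max_{y\in\Gamma_1}\phi(y)\Big|\le C\,l_\phi\,n^{-1/2}.
\]
\end{theorem}

For pointwise statements one assumes that the space is regular. This notion, the associated set of probabilities $\cP$, and the term quasi surely (q.s.) are recalled in Section \ref{sec:regular}. The strong law \cite[Theorem 1.9]{HLPQ} is a quick consequence of \eqref{eq:LLN}.

\begin{theorem}\label{thm:SLLN}
In the setting of Theorem \ref{thm:LLN}, suppose that $(\Omega,\cH,\hE)$ is regular. Then $\dist(S_n/n,\Gamma_*)\to0$ q.s.
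\end{theorem}

Finally we turn to Birkhoff's theorem, whose nonlinear versions were studied in \cite{CMM,FZ,HLPQ}. Here $\cH$ need only be a vector lattice containing the constants. Let $f:\Omega\to\Omega$ be such that $UX:=X\circ f\in\cH$ and $\hE[UX]=\hE[X]$ for all $X\in\cH$. The system is \emph{ergodic} if each $X\in\cH$ with $UX=X$ q.s.\ is q.s.\ constant. Put
\[
A_nX=\frac1n\sum_{i=0}^{n-1}U^iX,\qquad \overline X=\limsup_{n\to\infty}A_nX,\qquad \underline X=\liminf_{n\to\infty}A_nX .
\]
The condition $\overline X,\underline X\in\cH$ is understood up to q.s.\ equality.

\begin{theorem}\label{thm:erg}
Let $(\Omega,\cH,\hE)$ be regular. If $X,\overline X,\underline X\in\cH$, then there is $X^*\in\cH$ with $UX^*=X^*$ q.s.\ such that
\[
A_nX\to X^*\ \text{ q.s.}\qquad\text{and}\qquad \hE[|A_nX-X^*|]\to0 .
\]
The system is ergodic if and only if $X^*$ is q.s.\ a constant $c_X$ for every such $X$. In that case $c_X=\int X\,dP$ for every $f$-invariant $P\in\cP$.
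\end{theorem}

Apart from the convergence in norm, this is \cite[Theorem 1.12]{HLPQ}, with regularity assumed as in Section 3 of that paper. There it is reduced to the classical Birkhoff theorem by building invariant probabilities from Banach limits. We instead apply Garsia's recursion \cite{Garsia} directly under $\hE$, to the function $X-\overline X+\epsilon$ used by Keane and Petersen \cite{KP}. Feng and Zhao \cite{FZ} also argue through a maximal inequality, under a stronger regularity assumption.

Section \ref{sec:pre} collects elementary facts. Section \ref{sec:LLN} proves the three laws of large numbers, and Section \ref{sec:erg} proves the ergodic theorem. The whole proof of Theorem \ref{thm:LLN} is in Sections \ref{sec:sub}, \ref{sec:mix} and \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\subsection{Sublinear expectations}\label{sec:sub}

We use the inequality $|\hE[Z]-\hE[Z']|\le\hE[|Z-Z'|]$ without comment. For $Y\in\cH^d$, define
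\[
\Gamma(Y):=\{\E[Y]:\E\in\Theta\},\qquad T_Y\phi(x):=\hE[\phi(x+Y)] .
\]
The operator $T_Y$ depends only on the distribution of $Y$, and it maps $1$-Lipschitz functions to $1$-Lipschitz functions.

Since $\cH$ need not be closed under squaring, we measure second moments by
\[
\|Y\|^2:=\sup\big\{\hE[\psi(Y)]:\ \psi\in C_{lip}(\R^d)\text{ convex},\ \psi(x)\le|x|^2\text{ for all }x\big\}.
\]
By monotonicity, $\hE[|X_1|^2]\le\sigma^2$ implies $\|X_1\|\le\sigma$. This is all that we use of the moment hypothesis.

\begin{lemma}\label{lem:basic}
Let $Y\in\cH^d$.
\begin{enumerate}[(i)]
\item $\Gamma(Y)=\{y\in\R^d:\langle p,y\rangle\le\hE[\langle p,Y\rangle]\text{ for all }p\in\R^d\}$. In particular, $\Gamma(Y)$ is non-empty, compact and convex.
\item $|y|\le\hE[|Y|]\le\|Y\|$ for all $y\in\Gamma(Y)$.
\item If each of $Y_1,\dots,Y_m$ has the distribution of $Y$, then $\|Y_1+\dots+Y_m\|\le m\|Y\|$.
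\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inclusion $\subset$ is clear. If $y$ lies in the right-hand set, then $\langle p,Y\rangle\mapsto\langle p,y\rangle$ is a well-defined linear functional on a subspace of $\cH$, dominated by $\hE$. A Hahn--Banach extension of it is an element $\E\in\Theta$ with $\E[Y]=y$.

(ii) Take $p=y$ in (i). Then take $\psi(x)=2t|x|-t^2$ with $t=\hE[|Y|]$.

(iii) Let $\psi$ be as in the definition of $\|\cdot\|$. Then $x\mapsto m^{-2}\psi(mx)$ is another such function, so convexity gives $\hE[\psi(\sum_iY_i)]\le\frac1m\sum_i\hE[\psi(mY_i)]\le m^2\|Y\|^2$.
\end{proof}

\subsection{Regular spaces}\label{sec:regular}

The space $(\Omega,\cH,\hE)$ is \emph{regular} if $\hE[Z_N]\to0$ whenever $Z_N\in\cH$ and $Z_N\downarrow0$ pointwise. Let $\cP$ be the set of probabilities $P$ on $\sigma(\cH)$ such that every $Z\in\cH$ is integrable and $\int Z\,dP\le\hE[Z]$. On a regular space, every $\E\in\Theta$ is integration against some $P\in\cP$, by the Daniell--Stone theorem \cite[Theorem 1.2.2]{PengBook}. A property holds \emph{q.s.} if it fails only on a set that is null for all $P\in\cP$. By \eqref{eq:rep}, $\hE$ respects q.s.\ inequalities.

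Regularity extends to q.s.\ convergence:
\begin{equation}\label{eq:dini}
Z_N\in\cH,\quad Z_N\ge Z_{N+1}\ge0,\quad Z_N\to0\text{ q.s.}\qquad\Longrightarrow\qquad \hE[Z_N]\to0 .
\end{equation}
Indeed, $\Theta$ is compact for pointwise convergence by Tychonoff's theorem. The continuous functions $\E\mapsto\E[Z_N]$ decrease to $0$ on $\Theta$ by dominated convergence, so Dini's theorem applies.

\section{Law of large numbers under the $\alpha$-mixing condition}\label{sec:LLN}

\subsection{Two consequences of mixing}\label{sec:mix}

In this subsection $\{X_i\}$ is as in Theorem \ref{thm:LLN}, and
\[
K:=\frac{2\sigma}{\alpha}+\frac{2\sigma+c_X}{\ln2}.
\]

\begin{lemma}\label{lem:split}
Let $k\ge0$, $m\ge1$ and $n\ge\max\{2,k+m\}$. For every $1$-Lipschitz $\phi$,
\[
\big|\hE[\phi(S_{k+m})]-\hE[T_{S_m}\phi(S_k)]\big|\le K\ln n .
\]
\end{lemma}

\begin{proof}
Put $g=\lceil\alpha^{-1}\ln n\rceil$, $j=\max\{k-g,0\}$ and $Z=S_{k+m}-S_k$. By stationarity, $T_Z=T_{S_m}$. Since $\hE[|S_k-S_j|]\le\sigma g$, the left-hand side is at most
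\[
2\sigma g+\big|\hE[\phi(S_j+Z)]-\hE[T_Z\phi(S_j)]\big| .
\]
The last term vanishes if $j=0$. Otherwise, apply \eqref{eq:mix} with $\Lambda^1=\{1,\dots,j\}$, $\Lambda^2=\{k+1,\dots,k+m\}$ and the $n$-Lipschitz function $(x,y)\mapsto\phi(jx+my)$. This bounds the last term by $c_Xne^{-\alpha g}\le c_X$. Finally, $2\sigma g+c_X\le K\ln n$.
\end{proof}

\begin{lemma}\label{lem:Gamma}
The set $\Gamma_*$ is non-empty, compact and convex, and
\[
\dist(z,\Gamma_*)\le \frac{K\ln(4m)}{m}\qquad\text{for all }m\ge1,\ z\in\Gamma_m .
\]
\end{lemma}

\begin{proof}
Let $h_m(p)=\hE[\langle p,S_m\rangle]/m$, so that $|h_m(p)|\le\sigma|p|$. By stationarity, $mh_m(p)$ is subadditive in $m$. Hence $h_m(p)\to h(p):=\inf_mh_m(p)$ by Fekete's lemma, and $h$ is sublinear as a limit of sublinear functions. Lemma \ref{lem:basic}(i) gives
\[
\Gamma_*=\{y:\langle p,y\rangle\le h(p)\text{ for all }p\}.
\]
This set is compact and convex. By Hahn--Banach it is non-empty, and $h(p)=\max_{y\in\Gamma_*}\langle p,y\rangle$.

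For $|p|=1$, Lemma \ref{lem:split} with $\phi=\langle p,\cdot\rangle$ and $k=m$ says that $|h_{2m}(p)-h_m(p)|\le K\ln(2m)/(2m)$. Summing along $m,2m,4m,\dots$ gives
\[
h_m(p)-h(p)\le K\sum_{j\ge1}\frac{\ln(2^jm)}{2^jm}=\frac{K\ln(4m)}{m}.
\]
Now let $z\in\Gamma_m\setminus\Gamma_*$, let $y$ be its nearest point in $\Gamma_*$, and let $p=(z-y)/|z-y|$. Then $h(p)=\langle p,y\rangle$, so $|z-y|=\langle p,z\rangle-h(p)\le h_m(p)-h(p)$.
\end{proof}

\subsection{Law of large numbers}\label{sec:proof}

The next proposition applies to any sequence that moves, approximately, by independent steps distributed like $Y$.

\begin{proposition}\label{prop:main}
Let $Y,W_1,\dots,W_k\in\cH^d$ and $W_0=0$, with $\|Y\|\le s$ for some $0<s<\infty$. Suppose that
\begin{equation}\label{eq:step}
\big|\hE[\phi(W_{j+1})]-\hE[T_Y\phi(W_j)]\big|\le\epsilon
\end{equation}
for $0\le j<k$ and all $1$-Lipschitz $\phi$. Then, for all $1$-Lipschitz $\phi$,
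\[
\Big|\hE[\phi(W_k)]-\max_{y\in\Gamma(Y)}\phi(ky)\Big|\le 2s\sqrt k+k\epsilon .
\]
\end{proposition}

\begin{proof}
Put $R=s\sqrt k$, $\eta=s^2/(2R)$ and $\rho(x)=\sqrt{R^2+|x|^2}$. The function $\rho$ is convex and $1$-Lipschitz, and $R+k\eta\le2s\sqrt k$. We claim that
\begin{equation}\label{eq:key}
\E\big[\rho(u+Y-\E[Y])\big]\le\rho(u)+\eta\qquad\text{for all }u\in\R^d,\ \E\in\Theta .
\end{equation}
To see this, write $a=\rho(u)\ge R$ and $z=\E[Y]$. For every $x\in\R^d$,
\[
2a\rho(u+x-z)\le a^2+\rho(u+x-z)^2=2a^2+2\langle u-z,x-z\rangle+|x|^2-|z|^2 .
\]
So the convex Lipschitz function $\psi(x)=2a\rho(u+x-z)-2a^2-2\langle u-z,x-z\rangle$ lies below $|x|^2$. Therefore $2a\big(\E[\rho(u+Y-z)]-a\big)=\E[\psi(Y)]\le s^2$, which gives \eqref{eq:key}.

Let $M=\max_{y\in\Gamma(Y)}\phi(ky)$.

\textbf{Step 1: Upper bound.} The functions $F_j(x)=\min_{y\in\Gamma(Y)}\rho(x-jy)$ are $1$-Lipschitz. Given $x$, let $y$ attain this minimum. For any $\E\in\Theta$, the point $(jy+\E[Y])/(j+1)$ lies in the convex set $\Gamma(Y)$. Hence \eqref{eq:key} gives
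\[
\E[F_{j+1}(x+Y)]\le\E\big[\rho(x-jy+Y-\E[Y])\big]\le F_j(x)+\eta .
\]
Maximizing over $\E$, we get $T_YF_{j+1}\le F_j+\eta$. By \eqref{eq:step}, $\hE[F_{j+1}(W_{j+1})]\le\hE[F_j(W_j)]+\eta+\epsilon$. Since $F_0(0)=R$ and $\phi\le M+F_k$,
\[
\hE[\phi(W_k)]\le M+R+k(\eta+\epsilon).
\]

\textbf{Step 2: Lower bound.} Choose $\E\in\Theta$ such that $z=\E[Y]$ satisfies $\phi(kz)=M$, and put $G_j(x)=-\rho(x-jz)$. By \eqref{eq:key},
\[
T_YG_{j+1}(x)\ge-\E[\rho(x-jz+Y-z)]\ge G_j(x)-\eta .
\]
By \eqref{eq:step}, $\hE[G_{j+1}(W_{j+1})]\ge\hE[G_j(W_j)]-\eta-\epsilon$. Since $G_0(0)=-R$ and $\phi\ge M+G_k$,
\[
\hE[\phi(W_k)]\ge M-R-k(\eta+\epsilon).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LLN}]
For $n=1$, the left-hand side of \eqref{eq:LLN} is at most $2\sigma l_\phi$ by Lemma \ref{lem:basic}(ii). Let $n\ge2$, $1\le m\le n$ and $k=\lfloor n/m\rfloor$. By Lemmas \ref{lem:basic}(iii) and \ref{lem:split}, Proposition \ref{prop:main} applies with
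\[
Y=S_m,\qquad W_j=S_{jm},\qquad s=m\sigma,\qquad \epsilon=K\ln n .
\]
As $\Gamma(S_m)=m\Gamma_m$, every $1$-Lipschitz $\varphi$ satisfies
\[
\Big|\hE[\varphi(S_{km})]-\max_{y\in\Gamma_m}\varphi(kmy)\Big|\le2\sigma\sqrt{mn}+K\frac nm\ln n .
\]
Replacing $km$ by $n$ changes each of the two terms on the left by at most $m\sigma\le\sigma\sqrt{mn}$. Then replacing $\Gamma_m$ by its subset $\Gamma_*$ changes the maximum by at most $K\frac nm\ln(4m)\le3K\frac nm\ln n$, by Lemma \ref{lem:Gamma}. We may assume $l_\phi>0$. Taking $\varphi(x)=n\phi(x/n)/l_\phi$, we obtain
\[
\Big|\hE\Big[\phi\Big(\frac{S_n}n\Big)\Big]-\max_{y\in\Gamma_*}\phi(y)\Big|\le4l_\phi\Big(\sigma\sqrt{\frac mn}+K\frac{\ln n}{m}\Big).
\]
The choice $m=\lceil n^{1/3}(\ln n)^{2/3}\rceil$ gives \eqref{eq:LLN} with $C=6\sigma+4K$.
\end{proof}

\begin{remark}
Exponential decay is not essential. Suppose that the exponential in \eqref{eq:mix} is replaced by $(1+\min\Lambda^2-\max\Lambda^1)^{-\beta}$ for some $\beta>0$. With $g=\lceil n^{1/(1+\beta)}\rceil$, Lemma \ref{lem:split} holds with a multiple of $n^{1/(1+\beta)}$ in place of $K\ln n$. The rest of the proof then gives the rate $n^{-\beta/(3+3\beta)}$.
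\end{remark}

\subsection{Law of large numbers along subsequences}

When the observation times are already far apart, no blocks are needed.

\begin{proposition}\label{prop:sub}
Let $\{X_i\}$ be identically distributed and $\alpha$-mixing, with $\|X_1\|\le\sigma$ and $0<\sigma<\infty$. Suppose that, after $r<n$ of the times $t_1,\dots,t_n$ are deleted, any two remaining times differ by at least $g>0$. Then, for all $\phi\in C_{lip}(\R^d)$,
\[
\Big|\hE\Big[\phi\Big(\frac1n\sum_{i=1}^nX_{t_i}\Big)\Big]-\max_{y\in\Gamma_1}\phi(y)\Big|\le l_\phi\Big(\frac{2\sigma}{\sqrt n}+\frac{2\sigma r}{n}+c_Xne^{-\alpha g}\Big).
\]
\end{proposition}

\begin{proof}
Let $\tau_1<\dots<\tau_k$ be the remaining times, where $k=n-r$, and put $W_j=X_{\tau_1}+\dots+X_{\tau_j}$. For $1$-Lipschitz $\varphi$ and $1\le j<k$, apply \eqref{eq:mix} with $\Lambda^1=\{\tau_1,\dots,\tau_j\}$, $\Lambda^2=\{\tau_{j+1}\}$ and the function $(x,y)\mapsto\varphi(jx+y)$. This gives \eqref{eq:step} with $Y=X_1$ and $\epsilon=c_Xne^{-\alpha g}$; the case $j=0$ is trivial. Now use Proposition \ref{prop:main}. Restoring the $r$ deleted terms and replacing $ky$ by $ny$ cost at most $r\sigma$ each. Rescale as before.
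\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
There is $c>0$ such that $t_{i+1}-t_i\ge ci$ for all large $i$. For large $n$, delete the first $r=\lceil\sqrt n\rceil$ times and apply Proposition \ref{prop:sub} with $g=c\sqrt n$. For the finitely many other $n$, the error is at most $2\sigma l_\phi$.
\end{proof}

\begin{remark}
Proposition \ref{prop:sub} and its proof are unchanged for real times. With $r\le c_1n^\gamma$ and $g=c_2(\ln n)^{1+\delta}$, where $0<\gamma<1$ and $\delta>0$, it gives the rate $n^{-1/2}+n^{-(1-\gamma)}$ of \cite[Section 5.2]{HLPQ} for admissible subsequences.
\end{remark}

\subsection{Strong law of large numbers}

We use the standard method of passing to a sparse subsequence.

\begin{proof}[Proof of Theorem \ref{thm:SLLN}]
Fix $P\in\cP$. The non-negative convex Lipschitz functions $\max_{|p|\le N}(2\langle p,x\rangle-|p|^2)$ increase to $|x|^2$ as $N\to\infty$. Hence $\int|X_i|^2\,dP\le\sigma^2$ for all $i$. Put $n_j=j^4$ and
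\[
D_n=\dist\Big(\frac{S_n}n,\Gamma_*\Big),\qquad V_j=\frac1{n_j}\sum_{n_j<i\le n_{j+1}}(|X_i|+\sigma).
\]
Theorem \ref{thm:LLN} with $\phi=\dist(\cdot,\Gamma_*)$ gives $\sum_j\int D_{n_j}\,dP<\infty$. Minkowski's inequality gives $\int V_j^2\,dP\le4\sigma^2(n_{j+1}/n_j-1)^2=O(j^{-2})$. Thus $D_{n_j}\to0$ and $V_j\to0$, $P$-a.s.

Points of $\Gamma_*$ have norm at most $\sigma$. So, for $n_j\le n\le n_{j+1}$ and $y\in\Gamma_*$, we have $|S_n-ny|\le|S_{n_j}-n_jy|+n_jV_j$, and therefore $D_n\le D_{n_j}+V_j$. It follows that $D_n\to0$, $P$-a.s., for every $P\in\cP$.
\end{proof}

\section{Ergodicity}\label{sec:erg}

This section is independent of Section \ref{sec:LLN}. If $P\in\cP$, then $P\circ f^{-1}\in\cP$, because $\int UZ\,dP\le\hE[UZ]=\hE[Z]$. Hence $U$ preserves q.s.\ equalities.

\begin{proof}[Proof of Theorem \ref{thm:erg}]
Choose $\xi,\zeta\in\cH$ with $\xi=\overline X$ and $\zeta=\underline X$ q.s. Since $\overline X\circ f=\overline X$, we have $U^i\xi=\xi$ q.s.\ for all $i$. Fix $\epsilon>0$ and put
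\[
Y=X-\xi+\epsilon,\qquad M_N=\max_{1\le n\le N}\sum_{i=0}^{n-1}U^iY .
\]
Quasi surely, $A_nY=A_nX-\overline X+\epsilon$ is positive for some $n$. So the negative parts $M_N^-$ decrease to $0$ q.s., and $\hE[M_N^-]\to0$ by \eqref{eq:dini}.

Garsia's recursion $M_N\le M_{N+1}=Y+UM_N^+$ gives $-Y\le UM_N^+-M_N^++M_N^-$. On applying $A_n$, the first two terms telescope, and so
\[
\xi-A_nX\le\epsilon+\frac1nU^nM_N^++A_nM_N^-\qquad\text{q.s.}
\]
The right-hand side is non-negative and $\hE$ is invariant. Therefore
\[
\hE[(\xi-A_nX)^+]\le\epsilon+\frac1n\hE[M_N^+]+\hE[M_N^-].
\]
Letting $n\to\infty$, then $N\to\infty$, then $\epsilon\to0$, we get $\hE[(\xi-A_nX)^+]\to0$. The same argument for $-X$ gives $\hE[(A_nX-\zeta)^+]\to0$. Since $\zeta\le\xi$ q.s., both $|\xi-\zeta|$ and $|A_nX-\xi|$ are q.s.\ bounded by $(\xi-A_nX)^++(A_nX-\zeta)^+$. Hence $\xi=\zeta$ q.s.\ and $\hE[|A_nX-\xi|]\to0$. This proves the first assertion with $X^*=\xi$.

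If the system is ergodic, the invariant function $X^*$ is q.s.\ constant. Conversely, if $UX=X$ q.s., then $\overline X=\underline X=X^*=X$ q.s., so the constancy of every $X^*$ implies ergodicity. Finally, if $X^*=c_X$ q.s.\ and $P\in\cP$ is invariant, then $\int X\,dP=\int A_nX\,dP\to c_X$ by the convergence in norm.
\end{proof}

\end{document}
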